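\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}

\title{\bf A short proof of homomesy\\ in products of two chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Propp and Roby showed that the order ideals in any promotion or rowmotion
orbit of $[a]\times[b]$ have mean size $ab/2$, and that the antichains in any
rowmotion orbit have mean size $ab/(a+b)$. We read all three results off one
kind of partition. When the ideals of an orbit are drawn as lattice paths, their
down steps fall into snakes, each with one step in each of the $a+b$ positions.
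This gives the mean size of an ideal. Under rowmotion each snake also passes
through exactly $b$ valleys, and this gives the mean size of an antichain.
The refinements by files and fibers come from the same two facts.
\end{abstract}

\section{Introduction}\label{sec:int}

Our subject is the following notion, due to Propp and Roby~\cite{PR}.

\begin{definition}
Let $\tau$ be a permutation of a finite set $\cS$. A function
$f:\cS\to\mathbf{Q}$ is \textbf{homomesic} under $\tau$, or
\textbf{\textit{c}-mesic}, if its mean on every $\tau$-orbit is the same
number $c$.
\end{definition}

The motivating example, antichain size under rowmotion on a root poset, was
conjectured by Panyushev~\cite{Pan} and established by Armstrong, Stump, and
Thomas~\cite{AST}. The main result of~\cite{PR} concerns the poset
$[a]\times[b]$, for arbitrary positive integers $a$ and $b$, and has three parts
(the maps are defined in Section~\ref{sec:chains}):
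\begin{enumerate}
\item under promotion, the size of an order ideal is
$ab/2$-mesic~[\S~\ref{ss:pro}];
\item under rowmotion, the size of an order ideal is
$ab/2$-mesic~[\S~\ref{sss:ideals}]; and
\item under rowmotion, the size of an antichain is
$ab/(a+b)$-mesic~[\S~\ref{sss:anti}].
\end{enumerate}

Propp and Roby prove the first two parts with lattice paths. For the third they
pass to a second encoding, the Stanley--Thomas word, and check that it is
bijective and turns rowmotion into rotation. Dong and Wang~\cite{DW} reprove the
third part by computing whole orbits, and Rush and Wang~\cite{RW} prove the second
and third for all minuscule posets using weights of representations. The shortest
earlier proofs of the rowmotion statements that we know use the ``rook''
identities of Chan, Haddadan, Hopkins, and Moci~\cite{CHHM}, as developed by
Defant, Hopkins, Poznanovi\'c, and Propp~\cite{DHPP}.

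Our argument for rowmotion can be told in a few lines. Each ideal is bounded by a
path with $a$ down steps and $b$ up steps, and rowmotion lifts every valley of
this path to a peak. Imagine a skier who crosses from left to right using only
down steps. When stuck in a valley, the skier is lifted by rowmotion and carries
on from the new peak. A crossing takes $a+b$ down steps, one in each position, and
$b$ lifts. Every down step and every valley in an orbit belongs to exactly one
crossing. So the down steps are spread evenly over the positions, which gives
part~2. Also, there are $b$ valleys for every $a+b$ down steps, which gives part~3.

Two ingredients of this argument are known. The matching of valleys with peaks is
the heart of the proof of part~2 in~\cite{PR}, and Striker~\cite[Lemma~6.2]{Str}
stated it for all posets. The crossings are in essence the snakes of
Haddadan~\cite{Had}, whose name for them we keep. She reaches them by converting
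products of toggles into an action on increasing sequences, and applies them to
statistics of order ideals. Similar decompositions for other actions appear
in~\cite{JR,PlR}. Our contribution is to obtain the snakes directly from the
definition of rowmotion and to see that they also count antichains. The third part,
which is the longest in~\cite{PR}, then needs no construction of its own. The
promotion argument is essentially that of~\cite{SW,PR}, and we give it in full so
that no outside result is needed.

\section{An example}\label{sec:eg}

Figure~\ref{fig:orbit} shows a rowmotion orbit for $a=3$ and $b=2$. Each row is a
path, read from left to right. Up steps are written $+$, and each down step is
written as the name of its snake. A snake moves right along its row until it meets
a $+$, and then continues in that column of the next row, the first row following
the last.

\begin{figure}[ht]
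\[
\begin{array}{c|ccccc|cc}
(\lambda_1,\lambda_2,\lambda_3) & 1&2&3&4&5 & \#I & \#\max I\\ \hline
(2,0,0) & X&X&+&+&Z & 2&1\\
(1,1,0) & Y&+&X&X&+ & 2&1\\
(2,1,1) & +&Y&Y&+&X & 4&2\\
(2,2,0) & Z&+&+&Y&Y & 4&1\\
(1,1,1) & +&Z&Z&Z&+ & 3&1
\end{array}
\]
\caption{The three snakes of a rowmotion orbit in $J([3]\times[2])$. Here
$\lambda_i$ is the number of elements of $I$ with first coordinate $i$.}
\label{fig:orbit}
\end{figure}

Each snake visits all five positions, so a down step has mean position $3$. The
three down steps of an ideal $I$ have positions adding up to $\#I+6$, so the mean
of $\#I$ is $9-6=3$. Each snake changes rows twice, so the five paths have six
valleys in all, and the mean size of an antichain is $6/5$.

\section{Promotion and rowmotion in products of two chains}\label{sec:chains}

Let $P=[a]\times[b]$, ordered coordinatewise, let $J(P)$ be its set of order
ideals, and put $n=a+b$. As in~\cite{PR}, the element $(i,j)$ lies in
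\textbf{file} $j-i$, \textbf{positive fiber} $i$, and \textbf{negative fiber} $j$.

Every antichain is $\max I$ for exactly one ideal $I$, and is
$\min(P\setminus I)$ for exactly one ideal $I$. Hence the rule
\begin{equation}\label{eq:row}
\max \Phi I=\min(P\setminus I)
\end{equation}
defines a permutation $\Phi$ of $J(P)$, called \textbf{rowmotion}. On antichains,
rowmotion is the map $\max I\mapsto\max\Phi I$.

To \textbf{toggle} an element is to add it to the ideal or remove it, provided the
result is an ideal, and otherwise to do nothing. Toggles are involutions.
\textbf{Promotion} is the permutation $\partial$ of $J(P)$ that toggles each
element once, taking the files in increasing order.

\subsection{Background on lattice paths}\label{ss:paths}

Let $\lambda_i$ be the number of elements of the ideal $I$ in positive fiber $i$,
and set $\lambda_0=b$ and $\lambda_{a+1}=0$, so that the $\lambda_i$ weakly
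decrease. Draw $(i,j)\in P$ as the square $[i-1,i]\times[j-1,j]$. The border
between $I$ and its complement is the \textbf{path} of $I$. It runs from $(a,0)$ to
$(0,b)$ by means of $b$ \textbf{up steps} $(x,y)\to(x,y+1)$ and the $a$
\textbf{down steps} $(i,\lambda_i)\to(i-1,\lambda_i)$. (To see up and down, stand
the rectangle on its corner $(0,0)$, with $(a,0)$ at the left.) The steps occupy
\textbf{positions} $1,\dots,n$.

A \textbf{valley} is a down step followed by an up step, and a \textbf{peak} is an
up step followed by a down step. Either one goes from $(i,j-1)$ to $(i-1,j)$ along
two sides of some square $(i,j)\in P$, and we say that it is \emph{at} $(i,j)$. It
then occupies positions $s$ and $s+1$, where $s=a+j-i$. We recall the standard
dictionary.

\begin{lemma}\label{lem:dict}
{\rm(a)} The positions of the down steps of $I$ add up to $\#I+a(a+1)/2$.\\
{\rm(b)} The valleys of $I$ are at the elements of $\min(P\setminus I)$, and the
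peaks are at the elements of $\max I$.
\end{lemma}

\begin{proof}
The down step in fiber $i$ has position $\lambda_i+a+1-i$, which gives (a). An up
step follows it exactly when $\lambda_i<\lambda_{i-1}$, that is, when
$(i,\lambda_i+1)\in\min(P\setminus I)$. An up step precedes it exactly when
$\lambda_i>\lambda_{i+1}$, that is, when $(i,\lambda_i)\in\max I$. No other element
of fiber $i$ can lie in either set.
\end{proof}

\begin{definition}
Let $\cO$ be an orbit of $\partial$ or $\Phi$, and let $N=\#\cO$. A \textbf{down
step of} $\cO$ is a pair $(I,s)$ such that $I\in\cO$ and step $s$ of $I$ is down. A
\textbf{snake} is a set of $n$ down steps of $\cO$, one in each position.
\end{definition}

\begin{proposition}\label{prop:mean}
If the down steps of $\cO$ can be partitioned into snakes, then there are $aN/n$
snakes, and the mean of $\#I$ on $\cO$ is $ab/2$.
\end{proposition}

\begin{proof}
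There are $aN$ down steps, and $n$ in each snake. Their mean position is $(n+1)/2$,
so by Lemma~\ref{lem:dict}(a) the mean of $\#I$ is $a(n+1)/2-a(a+1)/2=ab/2$.
\end{proof}

\subsection{Promotion}\label{ss:pro}

\begin{theorem}\label{thm:pro}
The statistic $\#I$ on $J([a]\times[b])$ is $ab/2$-mesic under promotion.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:dict}(b), toggling an element turns a valley at that element into
a peak, or a peak into a valley, and otherwise does nothing. So toggling file
$s-a$, in any order, interchanges steps $s$ and $s+1$. Doing this for
$s=1,\dots,n-1$ moves the first step to the end, as Striker and Williams
observed~\cite{SW}. Thus step $s$ of $\partial^{1-s}I$ is a copy of step $1$ of $I$,
and the snakes $\{(\partial^{1-s}I,s):1\le s\le n\}$, for those $I\in\cO$ that begin
with a down step, partition the down steps of $\cO$. Apply
Proposition~\ref{prop:mean}.
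\end{proof}

\subsection{Rowmotion}\label{ss:row}

Let $\cO$ be a rowmotion orbit. By~\eqref{eq:row} and Lemma~\ref{lem:dict}(b),
\begin{equation}\label{eq:vp}
I\text{ has a valley at }(i,j)\quad\Longleftrightarrow\quad
\Phi I\text{ has a peak at }(i,j).
\end{equation}
We use nothing else about $\Phi$ beyond its invertibility.

\subsubsection{Order ideals}\label{sss:ideals}

\begin{theorem}\label{thm:ideals}
The statistic $\#I$ on $J([a]\times[b])$ is $ab/2$-mesic under rowmotion.
\end{theorem}

\begin{proof}
Give each down step $(I,s)$ of $\cO$ with $s<n$ a successor:
\begin{equation}\label{eq:succ}
(I,s)\longmapsto
\begin{cases}
(I,s+1) & \text{if step $s+1$ of $I$ is down (a \textbf{slide})},\\
(\Phi I,s+1) & \text{if step $s+1$ of $I$ is up (a \textbf{lift})}.
\end{cases}
\end{equation}
By~\eqref{eq:vp}, this is a bijection from the down steps in position $s$ to those
in position $s+1$. Its inverse sends $(I',s+1)$ to $(I',s)$ if step $s$ of $I'$ is
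down, and to $(\Phi^{-1}I',s)$ if it is up. Following successors therefore
partitions the down steps into snakes, and Proposition~\ref{prop:mean} applies.
\end{proof}

\subsubsection{Antichains}\label{sss:anti}

\begin{theorem}\label{thm:anti}
The statistic $\#A$ on the antichains of $[a]\times[b]$ is $ab/(a+b)$-mesic under
rowmotion.
\end{theorem}

\begin{proof}
Watch the $y$-coordinate of the down steps along one of these snakes. It is $0$ in
position $1$ and $b$ in position $n$. A slide leaves it unchanged, and a lift from a
valley at $(i,j)$ raises it from $j-1$ to $j$. So each of the $aN/n$ snakes has
exactly $b$ lifts. The orbit has one lift for each valley, hence by~\eqref{eq:vp}
one for each peak. Therefore $\sum_{I\in\cO}\#\max I=abN/n$.
\end{proof}

This proves all three parts. Propp and Roby also obtain finer homomesies for files
and fibers, and the same snakes give these too.

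\begin{corollary}\label{cor:fine}
{\rm(a)} For $1\le s<n$, the number of elements of $I$ in file $s-a$ is
$(\min(a,s)-as/n)$-mesic under both promotion and rowmotion.\\
{\rm(b)} Under rowmotion, the number of elements of an antichain in a given fiber is
$a/n$-mesic for a negative fiber and $b/n$-mesic for a positive fiber.
\end{corollary}

\begin{proof}
(a) If $d$ of the first $s$ steps of $I$ are down, these steps end at
$(x,y)=(a-d,s-d)$. The elements of $I$ in file $s-a$ are then the $(x-t,y-t)$ with
$0\le t<\min(x,y)$, so they number $\min(a,s)-d$. Each snake has $s$ steps in the
first $s$ positions, so $d$ has mean $as/n$.

(b) The proof of Theorem~\ref{thm:anti} shows that each of the $aN/n$ snakes has
exactly one lift in each negative fiber. For positive fibers, interchange the two
factors of $P$.
\end{proof}

\section{Summary}

We close by comparing the argument with earlier ones and trying it on a second
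family of posets.

\subsection{What the proof uses}

Both rowmotion theorems and their refinements come from the single
bijection~\eqref{eq:succ}. Unlike the proof in~\cite{PR}, ours needs no second
encoding of antichains and no equivariant bijection with a rotation. Unlike those
in~\cite{PR,DW}, it never determines the path of $\Phi I$ away from its peaks, and
it does not pass through the identity $\Phi^{a+b}=\mathrm{id}$, which it
accordingly does not prove.

The rook method~\cite{CHHM,DHPP} starts from~\eqref{eq:vp}, as we do. It then
introduces, for each square, a signed count of the peaks and valleys in two
quadrants, proves that this count is constant, and takes linear combinations. A
further identity is needed to pass from antichains to ideals. Here those steps are
replaced by two remarks about a snake: it meets each position once, and its
$y$-coordinate climbs from $0$ to $b$.

The rowmotion argument applies to any finite multiset of ideals in which each
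square carries as many valleys as peaks, since any matching of the two can replace
$\Phi$ in~\eqref{eq:succ}. It therefore also covers the toggle-symmetric
distributions of~\cite{CHHM} on the rectangle that have rational probabilities.

\subsection{Root posets of type A}

The same rule recovers the type $A_r$ case of Panyushev's conjecture, known
from~\cite{AST} and also from~\cite{CHHM}. Ideals of this root poset are Dyck paths
with $r+1$ down steps. The minimal elements of the complement are the valleys, and
the maximal elements of the ideal are the peaks of height at least $2$.

Link the down steps of an orbit of size $N$ into chains by~\eqref{eq:succ}. A chain
ends precisely at the last step of a path, so there are $N$ chains and
$(r+1)N-N=rN$ links. A chain can begin only just after a peak of height $1$, so its
first and last steps both descend from height $1$ to height $0$. A slide moves to a
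step one unit lower, and a lift to a step one unit higher. Hence exactly half of
the links are lifts, and the mean size of an antichain is $r/2$.

\end{document}
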